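\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\numberwithin{equation}{section}

\def\mc{{\mathbb{C}}}
\def\gl{{\mathrm{GL}}}
\def\F{{\mathcal{F}}}
\def\bF{{\overline{\mathcal{F}}}}
\def\bK{{\overline{K}}}
\def\mult{{\mathrm{mult}}}

\begin{document}
\title{Multisymmetric relations in dimension three:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Domokos and Pusk\'as that the relations among the
polarized power sums of three-dimensional vectors are minimally generated by the polarizations
of three explicit elements, of degrees five, six and six. Three identities in an exterior algebra
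reduce the problem to two vector variables, where a rank count settles it.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V=\mc^n$ be the permutation representation of the symmetric group $S_n$, and let
$x_{1j},\ldots,x_{nj}$ be the coordinates on the $j$th summand of $V^m$. The elements of
$R_{n,m}:=\mc[V^m]^{S_n}$ are known as {\it multisymmetric polynomials}. By a classical theorem
(see \cite{weyl}), this algebra is generated by the {\it polarized power sums}
$$[x_1^{\alpha_1}\cdots x_m^{\alpha_m}]:=\sum_{i=1}^n x_{i1}^{\alpha_1}\cdots x_{im}^{\alpha_m},
\qquad 1\leq\alpha_1+\cdots+\alpha_m\leq n.$$
The group $\gl_m$ acts on the span of these generators, and hence on their ideal of relations.

For $n=3$ and $m=2$ a minimal presentation is given in \cite[Section 6.2]{domokos}.
Domokos and Pusk\'as \cite{dp} found one for $n=3$ and all $m$: the minimal relations form three
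irreducible $\gl_m$-modules (see Theorem~\ref{thm:main}). Their proof starts from a presentation
in degree at most $8$, which rests on Derksen's bound for syzygies \cite{derksen}, and deduces
that $m=4$ is the decisive case. It then uses Hilbert series and tables of monomials up to degree
$8$ to show that $196$ relations suffice for $m=4$. The later paper \cite{dihedral} on dihedral
groups treats $m=2$ and reduces the general problem to $m=3$, again by Derksen's bound; for the
group $S_3$ it takes the answer from \cite{dp}. We know of no other proof.

The proof below needs no a priori degree bound, no Hilbert series, and no separate treatment of
$m=3$ or $m=4$. After the linear invariants are split off, we regard the quadratic and cubic
generators as linear forms in one of their arguments. The relations of degree five and six force
the exterior product of any three such forms to vanish. This accounts at once for all relations,
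of every degree, that belong to partitions with more than two parts
(Section~\ref{sec:reduction}). The remaining relations come from two vector variables, and there
it is enough to observe that a module with six generators has rank six (Section~\ref{sec:m=2}).
Minimality then holds for degree reasons (Section~\ref{sec:minimality}).

The new step is the argument of Section~\ref{sec:reduction}. Sorting relations by the number of
parts of a partition is a classical method, see \cite{weyl} and \cite{schwarz}. The five relations
and six module generators of Section~\ref{sec:m=2} go back to \cite{domokos}. The dihedral
coordinates and, up to normalization, the elements $A$, $B$, $G_3$ used below occur in
\cite{dihedral}. Our proofs use no result of \cite{domokos}, \cite{dihedral} or \cite{dp}.
For completeness we also include the second theorem of \cite{dp}, on a relation of degree $2n$
for general $n$ (Theorem~\ref{thm:lowerbound}); here we only shorten their argument.

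\section{Preliminaries}\label{sec:prel}

Assume $n\geq 2$. Let $E$ be the vector space with basis $x_1,\ldots,x_m$; we abbreviate
$x:=x_1$ and $y:=x_2$. Let $\F$ be the polynomial ring with a variable $t(w)$ of degree $\deg(w)$
for each monomial $w$ in $x_1,\ldots,x_m$ with $1\leq\deg(w)\leq n$. Put $t(1):=n$ and extend $t$
linearly. Then $\gl_m=\gl(E)$ acts on $\F$ by $g\cdot t(f)=t(g\cdot f)$, and the homomorphism
$$\varphi:\F\to R_{n,m},\qquad t(w)\mapsto[w]$$
is $\gl_m$-equivariant. Its kernel $K$ is the {\it ideal of relations}. A superscript $+$ denotes
the part of positive degree of a graded algebra. By the graded Nakayama lemma, a family of
homogeneous relations generates $K$ minimally if and only if it maps to a basis of $K/\F^+K$.

Polynomial $\gl_m$-modules are completely reducible. We write $h(\lambda)$ for the number of
non-zero parts of a partition $\lambda$, and $V_\lambda$ for the irreducible module of highest
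weight $\lambda$, with $V_\lambda=0$ when $h(\lambda)>m$. The weight of a monomial in $\F$ is its
multidegree in $x_1,\ldots,x_m$. A non-zero vector of weight $\lambda$ killed by the operators
$x_i\partial/\partial x_{i+1}$ is a {\it highest weight vector}; it generates a copy of
$V_\lambda$. We need three more textbook facts.
\begin{itemize}
\item[(a)] If $V_\lambda$ occurs in $V_\mu\otimes S^k(E)$, then $\lambda_i\geq\mu_i$ for all $i$,
$\lambda_1\geq k$, and $h(\lambda)\leq h(\mu)+1$ (Pieri's rule, \cite[I.5.16]{macdonald}).
\item[(b)] $S^k(S^2(E))\cong\bigoplus_\mu V_{(2\mu_1,2\mu_2,\ldots)}$, where $\mu$ runs over the
partitions of $k$ (see \cite[I.8, Example 6]{macdonald}).
\item[(c)] The $V_\lambda$-isotypic component of $E^{\otimes d}$ is the sum of the images of the
Young symmetrizers of shape $\lambda$. In particular, it is spanned by tensors each of which is
skew-symmetric in some $h(\lambda)$ positions (see \cite[Section 6.1]{fulton-harris}).
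\end{itemize}

Next we move the centre of mass to the origin. For $a_1,\ldots,a_k\in E$ with $2\leq k\leq n$ set
$$\bar t(a_1\cdots a_k):=t\Bigl(\prod_{r=1}^k\bigl(a_r-\tfrac1n t(a_r)\bigr)\Bigr),$$
where the $t(a_r)$ are treated as scalars when the product is expanded. This defines equivariant
linear maps $\bar t:S^k(E)\to\F$. Let $\bF$ be the subalgebra generated by their images, and put
$\bK:=K\cap\bF$. As $\bar t(w)-t(w)$ involves only variables of degree less than $\deg(w)$, the
elements $\bar t(w)$ and $t(x_j)$ together generate $\F$ freely. Note that $\bF$ has no component
of degree one.

For $a=\sum_j\alpha_jx_j\in E$ and $1\leq i\leq n$ write
$a^{(i)}:=\sum_j\alpha_jx_{ij}-\frac1n[a]$. Then $\sum_ia^{(i)}=0$ and
\begin{equation}\label{eq:centred}
\varphi(\bar t(a_1\cdots a_k))=\sum_{i=1}^n a_1^{(i)}\cdots a_k^{(i)}.
\end{equation}
The linear forms $[x_1],\ldots,[x_m]$ are algebraically independent over the ring generated by the
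$a^{(i)}$. Therefore $K=\bK\otimes\mc[t(x_1),\ldots,t(x_m)]$, and the inclusion $\bK\subset K$
induces an isomorphism of $\gl_m$-modules
\begin{equation}\label{eq:iso}
\bK/\bF^+\bK\cong K/\F^+K.
\end{equation}

Finally, for $k\leq m$ let $G_k:=\det(\bar t(x_ix_j))_{i,j=1}^k$. This is a highest weight vector
of weight $(2^k)=(2,\ldots,2)$. Its image $\varphi(G_k)$ is the Gram determinant of $k$ generic
vectors in the hyperplane of $V$ where the coordinate sum is zero. The standard bilinear form is
non-degenerate on this hyperplane, so
\begin{equation}\label{eq:gram}
G_k\in\bK\quad\mbox{if and only if}\quad k\geq n.
\end{equation}

\section{Main results}\label{sec:main}

We use the relations of \cite{dp}, with the same normalization. For $m\geq n$ let
$$J:=\det\left(\begin{array}{cc}
\bigl(t(x_ix_j)\bigr)_{i,j=1}^n & \bigl(t(x_i)\bigr)_{i=1}^n\\[2pt]
\bigl(t(x_j)\bigr)_{j=1}^n & n\end{array}\right).$$
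Since $\bar t(ab)=t(ab)-\frac1nt(a)t(b)$, clearing the last column shows that $J=nG_n$.
For $n=3$ write $J_{2,2,2}:=J$, and put
\begin{align*}
J_{3,2}:={}&6t(x^2y)t(xy)-3t(xy^2)t(x^2)-3t(x^3)t(y^2)\\
&+t(xy^2)t(x)^2-2t(x^2y)t(x)t(y)+t(x^3)t(y)^2\\
&+4t(x)\bigl(t(x^2)t(y^2)-t(xy)^2\bigr)\\
&-t(x)\bigl(t(x^2)t(y)^2-2t(xy)t(x)t(y)+t(y^2)t(x)^2\bigr),\\[4pt]
J_{4,2}:={}&6t(x^2y)^2-6t(x^3)t(xy^2)+t(x^2)t(xy)^2-t(x^2)^2t(y^2)\\
&+2t(x)\bigl(t(x^2)t(xy^2)-t(x^3)t(y^2)\bigr)+4t(y)\bigl(t(x^3)t(xy)-t(x^2y)t(x^2)\bigr)\\
&+t(x)^2\bigl(4t(x^2)t(y^2)-3t(xy)^2\bigr)-2t(x^2)t(xy)t(x)t(y)+t(x^2)^2t(y)^2\\
&-t(x)^2\bigl(t(x^2)t(y)^2-2t(xy)t(x)t(y)+t(y^2)t(x)^2\bigr).
\end{align*}
These expansions serve only to identify our relations with those of \cite{dp}; we shall work with
the short forms given in (\ref{eq:J}).

\begin{theorem}[Domokos--Pusk\'as]\label{thm:main}
Let $n=3$ and $m\geq 2$, and omit everything indexed by $(2,2,2)$ if $m=2$. The elements
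$J_{3,2}$, $J_{4,2}$, $J_{2,2,2}$ lie in $K$ and generate irreducible $\gl_m$-modules
$N_{(3,2)}\cong V_{(3,2)}$, $N_{(4,2)}\cong V_{(4,2)}$, $N_{(2,2,2)}\cong V_{(2,2,2)}$.
The union of arbitrary bases of these modules is a minimal generating system of the ideal $K$.
In particular,
$$K/\F^+K\cong V_{(3,2)}\oplus V_{(4,2)}\oplus V_{(2,2,2)}.$$
\end{theorem}

Since $K=0$ for $m=1$, the multiplicity $\mult_3(\lambda)$ of $V_\lambda$ in $K/\F^+K$ is thus,
for every $m\geq h(\lambda)$, equal to $1$ for the three partitions above and to $0$ for all others.

\begin{theorem}[Domokos--Pusk\'as]\label{thm:lowerbound}
Let $m\geq n\geq 2$. Then $J$ lies in $K$ but not in $\F^+K$, and $V_{(2^n)}$ has multiplicity one
in $K/\F^+K$.
\end{theorem}

\section{Reduction to $m=2$}\label{sec:reduction}

In Sections~\ref{sec:reduction}--\ref{sec:minimality} we take $n=3$ and $m\geq2$. Write $q$ and $p$
for the map $\bar t$ on $S^2(E)$ and on $S^3(E)$, respectively:
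\begin{equation}\label{eq:qp}
\begin{split}
q(ab)&=t(ab)-\tfrac13t(a)t(b),\\
p(abc)&=t(abc)-\tfrac13\bigl(t(a)t(bc)+t(b)t(ac)+t(c)t(ab)\bigr)+\tfrac29t(a)t(b)t(c).
\end{split}
\end{equation}
Let $\omega$ be a primitive cube root of unity. Since $\sum_ia^{(i)}=0$, we have
$a^{(i)}=\omega^iu_a+\omega^{-i}v_a$ for unique linear forms $u_a,v_a$ on $V^m$, which depend
linearly on $a\in E$. The $2m$ forms $u_{x_j},v_{x_j}$ are linearly independent, and
(\ref{eq:centred}) becomes
\begin{equation}\label{eq:uv}
\varphi(q(ab))=3(u_av_b+v_au_b),\qquad \varphi(p(abc))=3(u_au_bu_c+v_av_bv_c).
\end{equation}

Let $I\subset\bK$ be the ideal of $\bF$ generated by the homogeneous elements of $\bK$ of degree
at most six. It is $\gl_m$-stable, and our aim is to show that $I=\bK$.

For $a,b\in E$ define $\bF$-valued linear forms $q_a$ and $p_{ab}$ on $E$ by
$$q_a(e):=q(ae),\qquad p_{ab}(e):=p(abe)\qquad(e\in E).$$
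We multiply them in the exterior algebra $\bF\otimes\bigwedge(E^*)$, with the convention
$(\theta_1\wedge\cdots\wedge\theta_k)(e_1,\ldots,e_k)=\det(\theta_i(e_j))$. The sign $\equiv$
denotes congruence modulo the ideal $I\otimes\bigwedge(E^*)$; so $\theta\equiv0$ means that all
values of $\theta$ lie in $I$.

\begin{lemma}\label{lemma:identities}
For all $a,b,c\in E$ we have
\begin{align}
q_a\wedge p_{bc}-q_b\wedge p_{ac}&\equiv0,\label{eq:qwp}\\
3\,p_{aa}\wedge p_{bb}+q(ab)\,q_a\wedge q_b&\equiv0,\label{eq:pwp}\\
q_a\wedge q_b\wedge q_c&\equiv0.\label{eq:qqq}
\end{align}
\end{lemma}

\begin{proof}
The values of the left hand sides have degree five or six, so we need only check that $\varphi$
kills them. Let $u$ and $v$ be the forms $e\mapsto u_e$ and $e\mapsto v_e$. By (\ref{eq:uv}),
$$\varphi(q_a)=3(v_a\,u+u_a\,v),\qquad\varphi(p_{bc})=3(u_bu_c\,u+v_bv_c\,v).$$
A product of three combinations of $u$ and $v$ is zero, which gives (\ref{eq:qqq}). Moreover,
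\begin{align*}
\varphi(q_a\wedge p_{bc})&=9(v_av_bv_c-u_au_bu_c)\,u\wedge v,\\
\varphi(p_{aa}\wedge p_{bb})&=9(u_a^2v_b^2-v_a^2u_b^2)\,u\wedge v,\\
\varphi(q_a\wedge q_b)&=-9(u_av_b-v_au_b)\,u\wedge v.
\end{align*}
The first expression is symmetric in $a,b$, whence (\ref{eq:qwp}). The other two and (\ref{eq:uv})
give (\ref{eq:pwp}).
\end{proof}

\begin{lemma}\label{lemma:triple}
If each of $\theta_1,\theta_2,\theta_3$ is of the form $q_a$ or $p_{ab}$, then
$\theta_1\wedge\theta_2\wedge\theta_3\equiv0$.
\end{lemma}

\begin{proof}
The case without a factor of type $p$ is (\ref{eq:qqq}). For one such factor, fix $e\in E$ and put
$T(a,b,c):=q_a\wedge q_b\wedge p_{ce}$. This is skew-symmetric in $a,b$, and by (\ref{eq:qwp}) it
is symmetric in $b,c$ modulo $I$. As in the familiar braid lemma, it follows that
$$T(a,b,c)\equiv T(a,c,b)=-T(c,a,b),$$
and three applications of this rule give $T\equiv-T$. Hence $T\equiv0$.

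Finally, the forms $p_{aa}$ span the same space as the forms $p_{ab}$. So by (\ref{eq:pwp}), a
product of two factors of type $p$ is congruent to an $\bF$-linear combination of products
$q_a\wedge q_b$. This reduces the remaining cases to the two already treated.
\end{proof}

\begin{proposition}\label{prop:threerows}
Every submodule of $\bF$ isomorphic to some $V_\lambda$ with $h(\lambda)\geq3$ is contained in $I$.
\end{proposition}

\begin{proof}
The degree $d$ component of $\bF$ is the sum of the images of the equivariant maps
$\pi:E^{\otimes d}\to\bF$ of the form
$$a_1\otimes\cdots\otimes a_d\mapsto
q(a_1a_2)\cdots q(a_{2k-1}a_{2k})\,p(a_{2k+1}a_{2k+2}a_{2k+3})\cdots p(a_{d-2}a_{d-1}a_d).$$
By complete reducibility and (c), it suffices to show that $\pi$ maps into $I$ the
skew-symmetrization of $a_1\otimes\cdots\otimes a_d$ over any three positions $i,j,l$. If two of
these positions belong to the same factor $q$ or $p$, the image is zero, because that factor is
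symmetric in its arguments. Otherwise the image is
$(\theta_1\wedge\theta_2\wedge\theta_3)(a_i,a_j,a_l)$ times the remaining factors, with
$\theta_1,\theta_2,\theta_3$ as in Lemma~\ref{lemma:triple}. So it lies in $I$.
\end{proof}

Let $\bF(x,y)$ be the subalgebra of $\bF$ generated by the $q(w)$ and $p(w)$ with $w$ a monomial in
$x,y$, and let $\bK(x,y):=\bK\cap\bF(x,y)$.

\begin{corollary}\label{cor:reduction}
If $\bK(x,y)\subset I$, then $\bK=I$.
\end{corollary}

\begin{proof}
Take an irreducible summand $V_\lambda$ of $\bK$. If $h(\lambda)\geq3$, it lies in $I$ by
Proposition~\ref{prop:threerows}. Otherwise it is generated by a vector of multidegree
$(\lambda_1,\lambda_2,0,\ldots,0)$, and such a vector belongs to $\bK(x,y)$.
\end{proof}

\section{The case $m=2$}\label{sec:m=2}

Put $\Delta:=q(x^2)q(y^2)-q(xy)^2$ and
\begin{align*}
A&:=q(x^2)p(xy^2)-2q(xy)p(x^2y)+q(y^2)p(x^3),\\
B&:=6\bigl(p(x^3)p(xy^2)-p(x^2y)^2\bigr)+q(x^2)\Delta,\\
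C&:=3\bigl(p(x^3)p(y^3)-p(x^2y)p(xy^2)\bigr)+q(xy)\Delta.
\end{align*}
Let $A'$ and $B'$ arise from $A$ and $B$ by interchanging $x$ and $y$. These five elements lie in
$I$. Indeed, the value at $(x,y)$ of the left hand side of (\ref{eq:qwp}) with $(a,b,c)=(x,y,x)$
is $A$, and that of the left hand side of (\ref{eq:pwp}) with $a=x$, $b=x+sy$ is $sB+s^2C$, for
every $s\in\mc$.

\begin{proposition}\label{prop:m=2}
The ideal $\bK(x,y)$ of $\bF(x,y)$ is generated by $A,A',B,B',C$.
\end{proposition}

\begin{proof}
Let $M$ be the quotient of $\bF(x,y)$ by these five elements. We regard it as a module over the
polynomial ring
$$P:=\mc[q(x^2),\,p(x^3),\,q(y^2),\,p(y^3)].$$
With $\alpha:=q(xy)$, $\beta:=p(x^2y)$, $\gamma:=p(xy^2)$ we have
$$M/P^+M=\mc[\alpha,\beta,\gamma]/
(\alpha\beta,\ \alpha\gamma,\ \beta^2,\ \gamma^2,\ \alpha^3+3\beta\gamma).$$
This algebra is spanned by $1,\alpha,\alpha^2,\beta,\gamma,\beta\gamma$. By the graded Nakayama
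lemma we get surjections of $P$-modules
\begin{equation}\label{eq:surjections}
P^6\longrightarrow M\longrightarrow\varphi(\bF(x,y)).
\end{equation}

We claim that the last module has rank at least six. First, $\varphi$ is injective on $P$, since
$u_xv_x$, $u_x^3+v_x^3$, $u_yv_y$, $u_y^3+v_y^3$ are algebraically independent. Now permute the
coordinates $x_{12},x_{22},x_{32}$ of the second vector, leaving the first vector fixed. These six
permutations fix $\varphi(P)$ pointwise, and they carry
$$\varphi(\alpha)=x_{11}x_{12}+x_{21}x_{22}+x_{31}x_{32}-\tfrac13[x][y]$$
to six different polynomials. So $\varphi(\alpha)$ is not a root of a non-zero polynomial of degree
less than six over $\varphi(P)$. Thus $1,\varphi(\alpha),\ldots,\varphi(\alpha)^5$ are linearly
independent over $P$, as claimed.

The kernel of the composite map in (\ref{eq:surjections}) is therefore a submodule of $P^6$ of rank
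zero, and so it vanishes. Hence the second map in (\ref{eq:surjections}) is injective, which is
the assertion.
\end{proof}

By Corollary~\ref{cor:reduction} we conclude that $\bK=I$.

\section{Minimality}\label{sec:minimality}

Let $Z$ be the sum of the homogeneous components of $\bK$ of degree at most six. We have just shown
that $Z$ generates the ideal $\bK$.

\begin{proposition}\label{prop:lowdegree}
We have $Z\cong V_{(3,2)}\oplus V_{(4,2)}\oplus V_{(2,2,2)}$, with highest weight vectors $A$, $B$
and $G_3$. (The last summand is absent if $m=2$.)
\end{proposition}

\begin{proof}
Since $\bF$ has no component of degree one, Proposition~\ref{prop:m=2} shows that
$A,A',B,C,B'$ form a basis of $Z\cap\bF(x,y)$. Their multidegrees are
$$(3,2),\ (2,3),\ (4,2),\ (3,3),\ (2,4).$$
As $(4,1)$ and $(5,1)$ are not on this list, $x\partial/\partial y$ kills $A$ and $B$. The other
operators $x_i\partial/\partial x_{i+1}$ kill all of $\bF(x,y)$. So $A$ and $B$ are highest weight
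vectors, and generate copies of $V_{(3,2)}$ and $V_{(4,2)}$. All five multidegrees on the list are
weights of these two modules, so their sum contains $Z\cap\bF(x,y)$. Hence $Z$ has no further
summand with $h(\lambda)\leq2$.

A monomial of degree at most six in the $q(w)$ and $p(w)$ either has at most two factors, or is a
product of three factors $q(w)$. By (a), the monomials of the first kind span a module with no
summand having $h(\lambda)\geq3$. By (b), those of the second kind span
$V_{(6)}\oplus V_{(4,2)}\oplus V_{(2,2,2)}$. For $m\geq3$ the last summand is generated by $G_3$,
which lies in $Z$ by (\ref{eq:gram}).
\end{proof}

\begin{trivlist}\item[]{\it Proof of Theorem~\ref{thm:main}.}
By Proposition~\ref{prop:lowdegree}, the ideal $\bK$ begins in degree five. So $\bF^+\bK$ begins in
degree seven and meets $Z$ trivially. Since $Z$ generates $\bK$, it follows from (\ref{eq:iso})
that $Z$ maps isomorphically onto $K/\F^+K$.

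Substituting (\ref{eq:qp}) into $A$ and $B$ and multiplying out, and recalling that $J=nG_n$, we get
\begin{equation}\label{eq:J}
J_{3,2}=-3A,\qquad J_{4,2}=-B-4t(x)A,\qquad J_{2,2,2}=3G_3.
\end{equation}
Thus these three elements lie in $K$, and modulo $\F^+K$ they are non-zero multiples of $A$, $B$,
$G_3$. They are highest weight vectors, because $t(x)$, $A$, $B$, $G_3$ are. So they generate
irreducible modules of the stated types, and $N_{(3,2)}\oplus N_{(4,2)}\oplus N_{(2,2,2)}$ maps
isomorphically onto $K/\F^+K$. Each of the three summands lies in a single degree, so the union of
any bases of them is a minimal homogeneous generating system of $K$.
\hfill$\square$\end{trivlist}

\section{The proof of Theorem~\ref{thm:lowerbound}}\label{sec:lowerbound}

Let $m\geq n\geq2$. As in \cite{dp}, Pieri's rule lets us discard the generators of degree at least
three: by (a), every summand $V_\lambda$ of the ideal they generate in $\bF$ has $\lambda_1\geq3$.
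The quotient of $\bF$ by this ideal is the symmetric algebra of $S^2(E)$. So by (b), the summands
of $\bF$ with $\lambda_1\leq2$ are the $V_{(2^k)}$, each occurring once and generated by $G_k$
(where $G_0=1$). By (\ref{eq:gram}), $\bK$ contains exactly one copy of $V_{(2^n)}$, generated by
$J=nG_n$, and no $V_\lambda$ with $\lambda$ properly contained in $(2^n)$.

The module $\bF^+\bK$ is a quotient of $\bigoplus_{k=2}^n\bK\otimes S^k(E)$, so by (a) it does not
contain $V_{(2^n)}$. The theorem now follows from (\ref{eq:iso}).\hfill$\square$

\end{document}
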